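\documentclass[aps,onecolumn,groupedaddress,11pt,tightenlines]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}

\title{Stable and Abundant Fermi Acceleration of a Piecewise Smooth Bouncer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The high-energy motion of a particle bouncing elastically under gravity on a wall driven by a triangle wave is studied. Langer and Miller observed numerically that this system can accelerate along ``branches'' of nearly constant phase. We prove that such acceleration occurs on open sets of initial conditions, and we characterize the values of the dimensionless gravity $a$ for which it does. An open set of escaping orbits exists if and only if the high-energy limit map has an accelerating cycle whose mean impact height is the same on the rising and on the falling wall. This forces $a$ to be rational. We exhibit such cycles whenever $16/a$ has denominator at most seven, and at the values $a=19,20,26$ of the original simulations. Along these orbits the velocity grows linearly with the collision number $n$, while the phases oscillate periodically in $\log n$. Finally, when $32/a$ is an integer we prove that a positive fraction of the whole phase space escapes linearly, although almost every orbit of the limit map has zero mean acceleration. This contrasts with the resonant piecewise linear Fermi-Ulam model and with the hyperbolic piecewise smooth bouncers, whose escaping orbits are known to have measure zero.
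\end{abstract}

\maketitle

\section{\label{sec:1}Introduction}

A ball dropped on a vibrating plate is among the simplest mechanical systems that can gain energy without bound. The question of when it does so goes back to Fermi's account of cosmic rays \cite{fermi} and to Ulam's model of a particle between two walls \cite{ulam}. For the gravitational version, Pustyl'nikov \cite{pust} found an open set of analytic wall motions $f(t)$ for which the \textit{escaping} orbits, those whose velocity tends to infinity, have infinite measure. His orbits come from an elliptic island of the map describing the limit of large velocities, and the island is created by the wall's acceleration $\ddot f$. Mar\`o \cite{maro20,maro22} later obtained escaping orbits, and one-dimensional continua of them, for slower walls.

When the wall's velocity is discontinuous, escaping orbits often exist but tend to be rare. For the two-wall model, De Simoi and Dolgopyat \cite{dsd} showed that they have measure zero if the limit map is hyperbolic, and may have infinite measure if it is elliptic. A piecewise linear wall gives the borderline, parabolic case. There Zharnitsky \cite{zhar} constructed linearly escaping orbits, and Dong and Zhou \cite{dz} proved that at resonance the escaping set is null. In a gravitational field $g$, Zhou \cite{zhou} proved that the escaping set is null for walls with one velocity jump that satisfy $\ddot f>0$ throughout or $\ddot f<-g$ throughout.

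None of these results covers the \textit{piecewise linear bouncer} of Langer and Miller \cite{lm}, in which $f$ is a symmetric triangle wave and the elastic dynamics depends on a single dimensionless gravity $a$. Their simulations show a \textit{branched} Fermi acceleration, in which the velocity grows while the collision phases stay near finitely many values. They relate it to periodic orbits of the limit map and view the wall's displacement as a small correction. However, the limit map is a piecewise shear with no restoring force, and the corrections, of order $1/n$ at the $n^\text{th}$ collision, are not summable. The limit map alone therefore decides neither the existence nor the stability of these orbits. We know of no earlier proof that this bouncer has an escaping set of positive measure for any $a$.

We find that the corrections themselves supply the restoring force. A collision with the rising wall and a collision with the falling wall contribute two different shears, and any mixture of the two averages to a slow rotation. The center of rotation is the motion for which the mean impact heights on the rising and falling wall coincide; we call such a cycle of the limit map \textit{balanced}. This leads to three results. First, an open set of escaping orbits exists if and only if there is a balanced accelerating cycle, which is impossible for irrational $a$ (Theorem~\ref{thm:1}). Second, such cycles exist whenever $16/a$ has denominator at most seven, and for all three values of $a$ displayed in the elastic simulations of \cite{lm} (Theorem~\ref{thm:2}). Our main result is the third: if $32/a$ is an integer, the linearly escaping orbits fill a positive fraction of phase space (Theorem~\ref{thm:3}). No island of the limit map is responsible for this. The fraction is assembled from infinitely many thin channels, each of density zero.

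We note that the limit map has been studied in its own right \cite{horvat,addw}. Arnold, Dauer, Doucette and Wolf \cite{addw} reduced it to a finite lattice for rational parameters and found accelerating cycles by means of a bottleneck where the phase advances by about half a period. We use both ideas. Mar\`o \cite{maro20,maro22} passes from cycles of a limit map to exact escaping orbits by designing the wall so that all impacts occur at one height; our balance condition is an averaged version of that requirement. The argument that orbits avoiding the corners are periodic is modeled on the corresponding fact for polygonal billiards \cite{gkt}.

In section~\ref{sec:2} we expand the impact map at high energy, find the asymptotic form of branched orbits, and construct a trapping region around each balanced cycle, with estimates uniform in the period. In section~\ref{sec:3} we show that balance is also necessary and list explicit cycles. In section~\ref{sec:4} we add up the trapping regions when $32/a$ is an integer. Section~\ref{sec:5} collects the results and the questions left open.

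\section{\label{sec:2}Basics}
\subsection{\label{sec:2.1}The impact map}

As in \cite{lm}, we use units in which the period and amplitude of the wall are one. Thus $f(t)=4t-1$ on $[0,\frac12]$, $f(t)=3-4t$ on $[\frac12,1]$, and the gravitational acceleration is $a>0$. We put
\begin{equation}
k:=16/a,\qquad h:=f/4,\qquad \sigma:=\dot h=\pm1 .
\end{equation}
The points of $\frac12\mathbb Z$ are the \textit{corners}, and the open intervals between them are the \textit{strokes}. If $t_n$ is the time of the $n^\text{th}$ collision and $v_n$ the velocity just after it, the next collision is at the first $t_{n+1}>t_n$ with
\begin{equation}\label{eq:map}
v_n=\frac a2(t_{n+1}-t_n)+\frac{f(t_{n+1})-f(t_n)}{t_{n+1}-t_n},
\end{equation}
and $v_{n+1}=2\dot f(t_{n+1})+a(t_{n+1}-t_n)-v_n$. With $\theta=t\bmod1$, this defines an injective map $F$ on the half cylinder $v>\dot f(\theta)$. It preserves the measure $d\nu=(v-\dot f(\theta))\,d\theta\,dv$ (see \cite{zhou}, section 3.1).

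An orbit that hits a corner is stopped. An orbit is \textit{escaping} if it is never stopped and $v_n\to\infty$. Its \textit{itinerary} is the sequence of strokes containing $t_0\in(0,1),t_1,t_2,\ldots$. The height of the particle above a given stroke is a strictly concave function of time, so a flight that avoids the corners meets the wall transversally. Hence each finite part of the itinerary is locally constant.

Fix a reference height $h_*\in[-\frac14,\frac14]$ and write $\tilde h=h-h_*$. For large $v_n$ it is convenient to use
\begin{equation}\label{eq:s}
s_n:=\sqrt{(v_n/8)^2+2\tilde h(t_n)/k},
\end{equation}
one eighth of the speed at the reference height, which is constant during a flight. When $s_n$ is large the particle is faster than the wall everywhere in the collision zone, so it leaves the zone and meets the wall once on its descent. Therefore
\begin{align*}
t_{n+1}-t_n&=\tfrac k2\Big[\sqrt{s_n^2-2\tilde h(t_n)/k}+\sqrt{s_n^2-2\tilde h(t_{n+1})/k}\Big],\\
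\sqrt{s_{n+1}^2-2\tilde h(t_{n+1})/k}&=\sqrt{s_n^2-2\tilde h(t_{n+1})/k}+\sigma(t_{n+1}).
\end{align*}
Expanding the square roots gives
\begin{align}
t_{n+1}&=t_n+ks_n-\frac{\tilde h(t_n)+\tilde h(t_{n+1})}{2s_n}+O(s_n^{-3}),\label{eq:t}\\
ks_{n+1}&=ks_n+k\sigma(t_{n+1})-\frac{\sigma(t_{n+1})\tilde h(t_{n+1})}{s_n\,(s_n+\sigma(t_{n+1}))}+O(s_n^{-4}).\label{eq:v}
\end{align}
To obtain (\ref{eq:v}), let $u=s_n+O(1/s_n)$ be one eighth of the incoming speed, and evaluate $\tilde h$ and $\sigma$ at $t_{n+1}$. Then $s_{n+1}-s_n-\sigma=\psi(u+\sigma)-\psi(u)$, where $\psi(u)=\sqrt{u^2+2\tilde h/k}-u$, and $k\psi(u)-\tilde h/u$ has derivative $O(u^{-4})$. The constants in (\ref{eq:t})--(\ref{eq:v}), and the speed above which they hold, depend only on a lower bound for $k$.

\subsection{\label{sec:2.2}Types of solutions}
\subsubsection{\label{sec:2.2.1}Cycles of the limit map}

Keeping only the leading terms and reducing $x=t$ and $y=ks$ modulo one, we obtain the injective \textit{limit map} of the torus,
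\begin{equation}
G(x,y)=\big(x+y,\;y+k\sigma(x+y)\big).
\end{equation}
A \textit{cycle} is an orbit $(x_n,y_n)$ of $G$ with some period $L$, not necessarily the least, whose phases $x_n$ avoid the corners. For a cycle we set
\begin{equation}
\sigma_n=\sigma(x_n),\qquad D_n=\sum_{i=1}^n\sigma_i,\qquad d=D_L,\qquad \mu=d/L .
\end{equation}
Periodicity of $y_n$ requires $kd\in\mathbb Z$. We call the cycle \textit{accelerating} if $d>0$, which is possible only for rational $a$. We call it \textit{balanced} if both signs $\sigma_n=\pm1$ occur and the mean of $h(x_n)$ over the rising impacts equals its mean over the falling impacts.

When working with a cycle we always take $h_*$ to be the mean of $h(x_n)$ over a period, and we put
\begin{equation}
H_n=h(x_n)-h_*,\qquad Z_n=\sigma_nH_n,\qquad S_n=\sum_{i=1}^nZ_i,\qquad \bar Z=S_L/L .
\end{equation}
The $H_n$ sum to zero over a period, so an accelerating cycle with $\mu<1$ is balanced exactly when $\bar Z=0$.

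Adding the same number $\xi$ to all the $x_n$ gives another cycle, as long as no phase reaches a corner. This replaces $H_n$ by $H_n+(\sigma_n-\mu)\xi$, and $\bar Z$ by $\bar Z+(1-\mu^2)\xi$. For $\mu<1$ the only shift that can produce a balanced cycle is therefore
\begin{equation}\label{eq:xistar}
\xi_*=-\bar Z/(1-\mu^2).
\end{equation}

\subsubsection{\label{sec:2.2.2}Motion near an accelerating cycle}

A \textit{lift} of an accelerating cycle is a choice of real numbers $T_0\equiv x_0$ and $j_0\geq4L$ with $kj_0\equiv y_0\pmod1$. The admissible $j_0$ form a progression of step $1/k$. We continue the lift by $j_n=j_0+D_n$ and $T_{n+1}=T_n+kj_n$, so that $T_n\equiv x_n$. An orbit of $F$ \textit{follows} the lift as long as $t_n$ lies on the same stroke as $T_n$. We measure its deviation by $\X_n=(\xi_n,p_n)$, where
\begin{equation}
t_n=T_n+\xi_n,\qquad ks_n=kj_n+\eta_n,\qquad p_n=w_n\eta_n,\qquad w_n=j_n-\sigma_n/2 .
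\end{equation}
By (\ref{eq:s}), $v\,dv=64s\,ds$ at fixed $\theta$, so for bounded $p_n$ the invariant measure is
\begin{equation}\label{eq:area}
d\nu=\frac{64}{k}\big(1+O(1/j_n)\big)\,d\xi_n\,dp_n .
\end{equation}

While the orbit follows the lift, $\tilde h(t_n)=H_n+\sigma_n\xi_n$ exactly. If also $p_n$ is bounded, then $s_n=j_n+O(1/j_n)$. Multiplying (\ref{eq:t}) by $j_n$ and using $w_{n+1}=j_n+\sigma_{n+1}/2$, we turn (\ref{eq:t})--(\ref{eq:v}) into
\begin{align}
w_{n+1}\xi_{n+1}&=w_n\xi_n+j_n\eta_n-\tfrac12(H_n+H_{n+1})+O(j_n^{-2}),\label{eq:lin1}\\
\eta_{n+1}&=\eta_n-\frac{Z_{n+1}+\xi_{n+1}}{j_nj_{n+1}}+O(j_n^{-4}).\label{eq:lin2}
\end{align}
By the \textit{linear system} we mean these equations without the error terms. It consists of two shears in the variables $(w_n\xi_n,\eta_n)$. Hence the exact motion satisfies $\X_{n+1}=A_n\X_n+\mathbf B_n+O(j_n^{-3})$ with $\det A_n=1$. Writing $\bar\sigma_n=(\sigma_n+\sigma_{n+1})/2$, we have
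\begin{equation}\label{eq:AB}
A_n=I+\frac1{j_n}\begin{pmatrix}-\bar\sigma_n&1\\-1&\bar\sigma_n\end{pmatrix}+O(j_n^{-2}),\qquad
\mathbf B_n=-\frac1{j_n}\begin{pmatrix}\frac12(H_n+H_{n+1})\\Z_{n+1}\end{pmatrix}+O(j_n^{-2}).
\end{equation}

Now consider the linear system over one period, with $j_n=J+D_n$ for $0\le n\le L$. We allow $J$ to be complex, put $\lambda=L/J$, and assume $|\lambda|\le\frac14$. Then $1/j_n=1/J+O(L/|J|^2)$, and all products of consecutive matrices $A_n$ within the period are bounded by an absolute constant. The period map $\X\mapsto P(\lambda)\X+\boldsymbol\beta(\lambda)$ is analytic in $\lambda$, has $\det P=1$, and satisfies
\begin{equation}\label{eq:P}
P(\lambda)=I+\lambda E+O(\lambda^2),\qquad
\boldsymbol\beta(\lambda)=-\lambda\begin{pmatrix}0\\\bar Z\end{pmatrix}+O(\lambda^2),\qquad
E=\begin{pmatrix}-\mu&1\\-1&\mu\end{pmatrix},
\end{equation}
again with absolute constants. For the exact motion, with $J_i=j_0+id$ and $\lambda_i=L/J_i$, we conclude that
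\begin{equation}\label{eq:period}
\X_{(i+1)L}=P(\lambda_i)\X_{iL}+\boldsymbol\beta(\lambda_i)+O(L/J_i^3).
\end{equation}
Note that $E^2=-(1-\mu^2)I$. Thus $E$ generates a rotation precisely when both signs occur in the cycle.

\subsubsection{\label{sec:2.2.3}Branched solutions}

Suppose an orbit follows the lift forever and $p_n$ is bounded. In this subsection constants may depend on the orbit.

If $\mu<1$, let $\X_*=(\xi_*,\mu\xi_*)$, so that $E\X_*=(0,\bar Z)$. Then (\ref{eq:P})--(\ref{eq:period}) give
\[
\X_{(i+1)L}-\X_*=e^{\lambda_iE}(\X_{iL}-\X_*)+O(i^{-2}).
\]
Put $\tau_i=\sum_{l<i}\lambda_l=\mu^{-1}\log i+\text{const}+O(1/i)$. The matrices $e^{\tau E}$, $\tau\in\mathbb R$, are bounded, so $e^{-\tau_iE}(\X_{iL}-\X_*)$ has increments $O(i^{-2})$ and converges with error $O(1/i)$. Since $\X_{n+1}-\X_n=O(1/n)$, this determines $\X_n$ for all $n$.

If $\mu=1$, then $\bar Z=0$. The difference $p_{iL}-\xi_{iL}$ has increments $O(i^{-2})$, so it converges, while $\xi_{iL}$ has increments $\lambda_i(p_{iL}-\xi_{iL})+O(i^{-2})$. As $\xi_n$ is bounded and $\sum\lambda_i$ diverges, the limit is zero. We have shown the following.

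\begin{proposition}\label{prop:1}
Let an orbit follow a lift of an accelerating cycle forever, with $p_n$ bounded. If $\mu=1$, then $p_n-\xi_n\to0$. If $\mu<1$, there are constants $R\geq0$ and $\phi$ such that
\begin{equation}\label{eq:law}
v_n=8\mu n+O(1),\qquad
\xi_n=\xi_*+R\cos\Big(\frac{\sqrt{1-\mu^2}}{\mu}\log n+\phi\Big)+O(1/n),
\end{equation}
and $R=0$ only if $\X_n\to\X_*$.
\end{proposition}

\subsection{\label{sec:2.3}Trapping region}

We now show that a balanced accelerating cycle traps an open set of orbits. In section~\ref{sec:4} the period will be comparable to the speed, so we keep track of the dependence on $L$. Assume that $\mu\le\mu_0<1$, and that every $x_n$ is at distance at least $\delta$ from the corners. Let $M\geq1$ be a number such that, for $0\le n\le L$,
\begin{equation}\label{eq:M}
\Big|\sum_{i=1}^nH_i\Big|\le M,\qquad
D_n^2,\;S_n^2\le ML,\qquad
\Big|\sum_{i=1}^nS_i\Big|\le ML,\qquad
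\Big|\sum_{i=1}^nZ_iD_i\Big|\le ML .
\end{equation}
Every cycle has such an $M$. In this subsection all constants depend only on $\mu_0$ and on a lower bound for $k$.

We begin with the solution of the linear system over one period that starts at $\X_0=0$, for complex $J$ with $|\lambda|\le\frac14$. If the term $\xi_{n+1}$ is omitted from (\ref{eq:lin2}), this solution is
\[
\hat\eta_n=-\sum_{i=1}^n\frac{Z_i}{j_{i-1}j_i},\qquad
w_n\hat\xi_n=\sum_{i=0}^{n-1}j_i\hat\eta_i-\frac12\sum_{i=0}^{n-1}(H_i+H_{i+1}).
\]
We have $1/(j_{i-1}j_i)=J^{-2}-J^{-3}(D_{i-1}+D_i)+O(ML/|J|^4)$ and $Z_i(D_{i-1}+D_i)=2Z_iD_i-H_i$. Hence (\ref{eq:M}) yields, in turn,
\[
\hat\eta_n=-\frac{S_n}{J^2}+O\Big(\frac{ML}{|J|^3}\Big),\qquad
j_n\hat\eta_n=-\frac{S_n}{J}+O\Big(\frac{ML}{|J|^2}\Big),\qquad
\sum_{i=0}^{n-1}j_i\hat\eta_i=O(M|\lambda|).
\]
It follows that $\hat\xi_n=O(M/|J|)$ for all $n\le L$. At $n=L$ the sum of the heights vanishes, and $S_L=0$ because the cycle is balanced. So both $\hat\xi_L$ and $w_L\hat\eta_L$ are $O(ML/|J|^2)$. The omitted term changes $p$ by $O(M/|J|^2)$ per step, and therefore changes the solution by $O(ML/|J|^2)$ over the period. The solution of the full linear system with $\X_0=0$ thus obeys
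\begin{equation}\label{eq:zero}
\xi_n=O(M/|J|),\qquad p_n=O(|\lambda|),\qquad \X_L=\boldsymbol\beta(\lambda)=O(M|\lambda|^2/L),
\end{equation}
where the bound on $p_n$ comes directly from (\ref{eq:AB}).

Next we construct an adiabatic invariant. The matrix $K(\lambda)=(P(\lambda)-I)/\lambda=E+O(\lambda)$ is analytic, and has a bounded inverse on a disk $|\lambda|\le2\lambda_*$ whose radius depends only on $\mu_0$. The period map has the fixed point $\mathbf c(\lambda)=-K(\lambda)^{-1}\boldsymbol\beta(\lambda)/\lambda$, and (\ref{eq:zero}) gives $\mathbf c(\lambda)=O(M|\lambda|/L)$ on this disk. By Cauchy's estimate,
\begin{equation}\label{eq:cauchy}
K'(\lambda)=O(1),\qquad \mathbf c'(\lambda)=O(M/L)\qquad\text{for }|\lambda|\le\lambda_* .
\end{equation}
For real $\lambda$ define the quadratic form $Q_\lambda(\X)=\det(K(\lambda)\X,\X)$. It is invariant under $P(\lambda)$, because $P$ commutes with $K$ and has determinant one. Since $Q_0=\xi^2-2\mu\xi p+p^2$, we may decrease $\lambda_*$ so that $Q_\lambda$ is uniformly positive definite for $0\le\lambda\le\lambda_*$.

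Take $j_0\geq L/\lambda_*$, and suppose that the orbit has followed the lift with $|p_n|\le1$ so far. Let $\rho_i=Q_{\lambda_i}(\X_{iL}-\mathbf c(\lambda_i))^{1/2}$. Equations (\ref{eq:period}) and (\ref{eq:cauchy}) give
\[
\rho_{i+1}\le\big[1+C(\lambda_i-\lambda_{i+1})\big]\Big[\rho_i+\frac{CL}{J_i^3}+\frac{CM}{L}(\lambda_i-\lambda_{i+1})\Big].
\]
The differences $\lambda_i-\lambda_{i+1}$ are positive and sum to $L/j_0$. Also $\sum_iL/J_i^3=O(L/j_0^2)=O(1/j_0)$, since $d\geq1$. Hence $\rho_i$, and with it $|\X_{iL}|$, is $O(|\X_0|+M/j_0)$. Inside a period, $\X_n$ is the sum of a bounded matrix applied to $\X_{iL}$, the solution (\ref{eq:zero}), and an error $O(L/J_i^3)$. We arrive at
\begin{equation}\label{eq:boot}
|\xi_n|\le C_1\Big(|\X_0|+\frac M{j_0}\Big),\qquad
|p_n|\le C_1\Big(|\X_0|+\frac{M+L}{j_0}\Big).
\end{equation}

It remains to remove the supposition, which we do by induction. Let $|\X_0|$ be a small multiple of $\delta$ and $j_0$ a large multiple of $L+M/\delta$, so that the bounds in (\ref{eq:boot}) are at most $\delta/2$ and $1$. If $|\xi|\le\delta/2$ and $|p|\le1$ up to step $n$, then (\ref{eq:t}) gives $\xi_{n+1}-\xi_n=O(1/j_0)$, which is smaller than $\delta/2$. The next collision is therefore on the prescribed stroke. Equations (\ref{eq:lin1})--(\ref{eq:lin2}) then hold for one more step, and so does (\ref{eq:boot}). Together with (\ref{eq:area}), this gives the trapping region.

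\begin{proposition}\label{prop:2}
There are constants $c,C>0$, depending only on $\mu_0$ and a lower bound for $k$, with the following property. For every lift of a balanced accelerating cycle as above with
\begin{equation}\label{eq:threshold}
j_0\geq C(L+M/\delta),
\end{equation}
all orbits starting in the box $\mathcal B=\{|\xi_0|<c\delta,\ |p_0|<c\delta\}$ follow the lift forever, with $|\xi_n|\le\delta/2$ and $|p_n|\le1$. They satisfy (\ref{eq:law}) with $\xi_*=0$, and $\nu(\mathcal B)\geq c^2\delta^2/k$.
\end{proposition}

Boxes belonging to different $j_0$ are disjoint, since $|ks_0-kj_0|<\frac12$ on each of them. A single balanced accelerating cycle thus produces an open set of escaping orbits of infinite measure.

\section{\label{sec:3}Stable acceleration}
\subsection{\label{sec:3.1}Necessity of balance}

Let $\mathcal E$ be a set of positive measure consisting of escaping orbits with a common itinerary. We show that its orbits eventually follow a balanced accelerating cycle. Constants may now depend on $a$ and $\mathcal E$, and we take $h_*=0$ until the cycle has been found.

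We first show that the images of $\mathcal E$ do not become narrow in phase. Fix one orbit $(t_n,s_n)$ of $\mathcal E$, and let $(t_n',s_n')$ be any other. Since $|t_n'-t_n|\le\frac12$, their flight times differ by at most one, and (\ref{eq:map}) gives $s_n'-s_n=O(1)$ for large $n$, uniformly on $\mathcal E$. During the next $\lfloor s_n/4\rfloor$ collisions both $s$ and $s'$ remain above $s_n/3$. The signs $\sigma$ agree, so by (\ref{eq:v}) the difference $s'-s$ changes by only $O(1/s_n)$ during this time. Summing (\ref{eq:t}) over these collisions gives $\lfloor s_n/4\rfloor k(s_n'-s_n)=O(1)$, that is,
\begin{equation}\label{eq:thin}
s_n'-s_n=O(1/s_n).
\end{equation}
Let $I_n$ be the smallest closed interval containing all the $t_n'$. Then $\nu(\mathcal E)=\nu(F^n\mathcal E)\le C|I_n|$. Hence there is $\delta>0$ such that, for large $n$, the midpoint $\bar t_n$ of $I_n$ is at distance at least $\delta$ from the corners.

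By (\ref{eq:t}) and (\ref{eq:thin}), $\bar t_{n+1}=\bar t_n+ks_n+o(1)$. The points $\zeta_n=(\bar t_n,ks_n)$ of the torus therefore satisfy $\operatorname{dist}(G\zeta_n,\zeta_{n+1})\to0$. Let $\Lambda$ be the set of points whose forward $G$-orbit keeps all its phases at distance at least $\delta$ from the corners. Since $G$ is continuous near such points, every limit point of $(\zeta_n)$ lies in $\Lambda$.

We next claim that the points of $\Lambda$ are periodic, with bounded period. An orbit in $\Lambda$ visits a bounded number of circles $y=\text{const}$. This is clear for rational $k$. For irrational $k$, choose $N_0$ such that any $N_0$ consecutive terms of a progression of step $k$ include one at distance less than $\delta$ from $\frac12$ modulo one. Whenever $y_n$ is such a term, $x_n$ and $x_{n+1}$ lie on strokes of opposite sign, so $D_{n+1}=D_{n-1}$. The walk $D_n$ is turned back at these levels, and $|D_n|\le N_0$.

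By the pigeonhole principle there are then $n$ and $L\geq1$, bounded in terms of $k$ and $\delta$, with $(x_{n+L},y_{n+L})=(x_n+\Delta,y_n)$ and $|\Delta|<\delta$. Both points keep receiving the same kicks, so this relation persists for all later $n$. Thus $x_{n+lL}=x_n+l\Delta$ for every $l\geq0$, which comes closer than $\delta$ to a corner unless $\Delta=0$. As $G$ is injective, the orbit is periodic, and the claim follows. Let $L$ now denote a period common to all of $\Lambda$. The closing condition $Ly_0+k\sum_{i<L}D_i\in\mathbb Z$ shows that $y$ takes only finitely many values on $\Lambda$.

Consequently $\operatorname{dist}(\zeta_{n+L},\zeta_n)\to0$. The signs $\sigma(t_n)$ are eventually $L$-periodic. The sequence $ks_{iL}$ converges modulo one, because its increments tend to zero and it has finitely many limit points. Take the cycle through a limit point $(x_0,y_0)$ of $(\zeta_{iL})$; it has the same signs. We have $ks_{iL}=y_0+N_i+o(1)$ with integers $N_i$, and (\ref{eq:v}) gives $N_{i+1}-N_i=kd$ for large $i$. Since $s_n\to\infty$, we conclude that $d>0$.

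Restart the count of collisions at a large index $iL$ for which $\zeta_{iL}$ is close to $(x_0,y_0)$. We obtain a lift with $s_n-j_n\to0$, for which $\bar t_n-T_n$ is initially small and has increments smaller than $\delta$. The points $\bar t_n$ and $T_n$ lie on strokes of the same sign, at distance at least $\delta$ from the corners. Their distance is at most $\frac12-2\delta$ if the strokes coincide, and at least $\frac12+2\delta$ otherwise. So the strokes always coincide, and every orbit of $\mathcal E$ follows the lift. By (\ref{eq:thin}) each has $\eta_n\to0$, and this remains true when $h_*$ is replaced by the mean height of the cycle. Equation (\ref{eq:v}) gives $\eta_{n+1}-\eta_n=O(n^{-2})$. Hence $\eta_n=O(1/n)$, $p_n$ is bounded, and Proposition~\ref{prop:1} applies.

Suppose that $\mu=1$, or that $\mu<1$ and $R=0$ for every orbit of $\mathcal E$. Then $\X_n$ approaches one fixed line for all these orbits, while $|\xi_n|<\frac12$. By Egorov's theorem the approach is uniform on a subset of positive measure. By (\ref{eq:area}) the images of that subset have measure tending to zero, contradicting the invariance of $\nu$.

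So $\mu<1$, and some orbit has $R>0$. The shifts $\xi$ that keep every $T_n+\xi$ on the stroke of $T_n$ form an open interval. Since $\xi_{n+1}-\xi_n\to0$, the closure of this interval contains every limit point of $\xi_n$, and in particular $\xi_*\pm R$. Therefore $\xi_*$ lies in the interval itself, and by (\ref{eq:xistar}) the cycle shifted by $\xi_*$ is balanced.

Finally, a disk of escaping orbits is connected and hence has a common itinerary. Combining this with Proposition~\ref{prop:2}, we have a complete criterion.

\begin{theorem}\label{thm:1}
For each $a>0$ the following are equivalent.
\begin{enumerate}
\item[(i)] The set of escaping orbits has an interior point.
\item[(ii)] Some itinerary is shared by a set of escaping orbits of positive measure.
\item[(iii)] The limit map has a balanced accelerating cycle.
\end{enumerate}
When they hold, $a$ is rational and the escaping set contains an open set of infinite measure. All orbits of a set as in (ii) eventually follow one balanced cycle and satisfy (\ref{eq:law}) with $\xi_*=0$.
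\end{theorem}

The construction of the cycle also applies to a single orbit, with $\bar t_n=t_n$. It shows that for irrational $a$ every escaping orbit has collisions arbitrarily close to the corners.

\subsection{\label{sec:3.2}Explicit cycles}

Condition (iii) depends only on $k$ modulo one. It is also unchanged under $k\mapsto-k$, because the substitution $(x,y)\mapsto(\frac12-x,-y)$ preserves $\sigma$, reverses $h$, and reverses the kick. For a given $k$ it can be established by integer arithmetic.

Choose $N$ with $kN\in\mathbb Z$, and look for phases $x_n=(l_n+\gamma)/N$ with $l_n\in\{0,\ldots,N-1\}$. We require $0<2\gamma<1$ for odd $N$, and $0<2\gamma<2$ for even $N$. Then $\sigma_n=+1$ exactly when $l_n<N/2$, and the limit map reads
\begin{equation}\label{eq:lattice}
l_{n+1}-2l_n+l_{n-1}\equiv kN\sigma_n\pmod N .
\end{equation}
Let $L_\pm$ be the number of terms with $\sigma_n=\pm1$ in a period, and $\Sigma_\pm$ the sum of the corresponding $l_n$. Since $h=x-\frac14$ on the rising stroke and $h=\frac34-x$ on the falling stroke, the cycle is balanced when
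\begin{equation}\label{eq:gamma}
2\gamma=N-\Sigma_+/L_+-\Sigma_-/L_- .
\end{equation}

The following are periodic solutions of (\ref{eq:lattice}), as may be checked term by term. The notation $[\,l_1\cdots l_m\mid l\,]$ stands for the period $l_1,\ldots,l_m,l,l_m,\ldots,l_1$.
\begin{itemize}
\item $k=1/3$, $N=9$: 0 4 2 3 7 8 6 1 8 3 1 2 6 7 5 0 7 2 0 1 5 6 4 5 3 4 8.
\item $k=1/4$, $N=12$: 5 0 10 5 3 4 8 9 7 2 0 1.
\item $k=1/5$, $N=15$: 0 7 2 0 1 5 12 1 8 12 13 11 6 4 5 9 10 8 3 1 2 6 13 2 9 13 14 12 7 5 6 10 11 9 4 2 3 7 14 3 10 14 0 4 11.
\item $k=2/5$, $N=15$: 0 7 5 9 7 11 9 1 14 6 4 8 6 10 8 0 13 5 3 7 2 3 10 11 6 7 14.
\item $k=1/6$, $N=12$: 5 0 9 4 1 0 1 4 9 0.
\item $k=1/7$, $N=7$: [0 1 3 6 1 4 6 0 2 5 0 $\mid$ 3].
\item $k=2/7$, $N=21$: 0 10 5 6 13 14 9 10 17 18 13 2 18 7 2 3 10 2 0 4 14 18 16 8 6 10 20 3 13 17 15 7 5 9 19 2 12 16 14 6 4 8 18 1 11 15 13 5 3 7 17.
\item $k=3/7$, $N=7$: [0 3 2 4 3 5 4 0 6 2 1 $\mid$ 3].
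\item $k=5/13$, $N=13$: [0 5 2 4 11 0 7 9 6 8 5 7 4 6 0 12 6 5 9 8 2 1 $\mid$ 5].
\item $k=3/19$, $N=19$: [0 3 9 18 5 14 1 10 16 0 6 15 2 11 17 1 7 16 3 12 18 2 8 17 4 13 0 9 2 17 10 0 12 2 14 4 16 6 18 8 1 16 9 5 4 6 11 13 12 8 7 9 14 16 15 11 4 0 18 14 7 3 2 4 9 17 3 11 16 18 17 13 6 2 1 3 8 16 2 10 15 17 16 12 5 1 0 2 7 15 1 $\mid$ 9].
\end{itemize}
Table~\ref{tab:1} gives their sums. In every case $L_+>L_->0$, and the value (\ref{eq:gamma}) lies in the required range.

\begin{table}[h]
\caption{\label{tab:1}Balanced accelerating cycles. The last column is computed from (\ref{eq:gamma}).}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$k$&$N$&$L_+$&$\Sigma_+$&$L_-$&$\Sigma_-$&$2\gamma$\\ \hline
1/3&9&15&30&12&78&1/2\\
1/4&12&8&20&4&34&1\\
1/5&15&25&86&20&223&41/100\\
2/5&15&16&69&11&117&9/176\\
1/6&12&8&15&2&18&9/8\\
1/7&7&15&17&8&42&37/60\\
2/7&21&29&154&22&341&11/58\\
3/7&7&15&25&8&38&7/12\\
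5/13&13&29&97&16&142&181/232\\
3/19&19&101&411&82&1194&1531/4141
\end{tabular}
\end{ruledtabular}
\end{table}

Denominators one and two are treated in section~\ref{sec:4.1}. The values $a=19,20,26$ correspond to $k\equiv-\frac3{19},-\frac15,-\frac5{13}\pmod1$. Hence Proposition~\ref{prop:2} gives the following.

\begin{theorem}\label{thm:2}
If $16/a$ is a rational number with denominator at most seven, or if $a=19$ or $26$, there is an open set of infinite measure whose orbits escape according to (\ref{eq:law}). For $a=19$, $20$ and $26$ there are such sets with $v_n/n\to152/183$, $8/9$ and $104/45$, respectively.
\end{theorem}

We do not identify these cycles with the particular trajectories plotted in \cite{lm}.

\section{\label{sec:4}Resonant gravity}

Throughout this section $32/a=2k$ is a positive integer. The two kicks $\pm k$ then agree modulo one, and the even and odd phases of any orbit of $G$ each rotate by $2y_0+k$. For irrational $y_0$ both sequences are equidistributed, so $D_n/n\to0$. Thus almost every orbit of the limit map has zero mean acceleration. We show that the exact map behaves quite differently. Since $k\geq\frac12$, all constants below are absolute.

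\subsection{\label{sec:4.1}Balanced cycles}

Let $b\geq3$ be odd, let $0<r<b$ be prime to $b$, and put $\alpha=r/b$. Set $\kappa=0$ if $k$ is an integer and $\kappa=\frac14$ otherwise. The congruence $2y\equiv\alpha-k\pmod1$ has two solutions, which differ by $\frac12$. Both satisfy $2by\equiv2\kappa$, and since $b$ is odd one of them satisfies $by\equiv\kappa$. With this $y$ and with $x_0=(\frac14-\frac\kappa2)/b$, we obtain a cycle of period $L=2b$,
\begin{equation}\label{eq:cycle}
x_{2i}=x_0+i\alpha,\qquad x_{2i+1}=x_0+y+i\alpha .
\end{equation}
Here $bx_n\equiv\frac14-\frac\kappa2$ for even $n$ and $bx_n\equiv\frac14+\frac\kappa2$ for odd $n$. We may therefore take $\delta=1/(8b)$.

Let $z=\sigma h$. In terms of the sawtooth $B_1(x)=\{x\}-\frac12$, we have $z(x)=\frac12B_1(2x)$ and $\sigma(x)=2B_1(x+\frac12)-2B_1(x)$. The identity $\sum_{l<b}B_1(x+l/b)=B_1(bx)$ gives, for odd $b$,
\[
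\sum_{l=0}^{b-1}\sigma\Big(x+\frac lb\Big)=\sigma(bx),\qquad
\sum_{l=0}^{b-1}z\Big(x+\frac lb\Big)=z(bx),\qquad
\sum_{l=0}^{b-1}h\Big(x+\frac lb\Big)=\frac{h(bx)}b .
\]
The third formula follows by integrating the first, as both sides have mean zero. Applying these to the even and odd phases, we find $d=2$, $h_*=0$ and $\bar Z=0$. Hence every cycle (\ref{eq:cycle}) is balanced and accelerating, with $\mu=1/b\le\frac13$, $H_n=h(x_n)$ and $Z_n=z(x_n)$.

\subsection{\label{sec:4.2}Typical cycles}

We next show that for a positive proportion of the fractions $r/b$, the bounds (\ref{eq:M}) hold with an absolute constant $M$. Write $\|u\|$ for the distance from $u$ to the nearest integer, and let $\bar r$ be the inverse of $r$ modulo $b$. Define
\[
\Phi(r)=\sum_{0<m<b/2}\frac1{m^2\|mr/b\|},\qquad
\Psi(r)=\sum_{0<m<b/2}\frac1{m\|mr/b\|}.
\]
The substitution $m\mapsto b\|mr/b\|$ permutes the range of summation, with inverse $m\mapsto b\|m\bar r/b\|$. It shows that
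\begin{equation}\label{eq:dual}
\sum_{0<m<b/2}\frac1{m\|mr/b\|^2}=b\,\Phi(\bar r).
\end{equation}
We call $r/b$ \textit{good} if $\Phi(r)\le8000$, $\Phi(\bar r)\le8000$ and $\Psi(r)\le b^{1/3}$.

To count the good fractions, fix $b$ and $0<m<b/2$. As $r$ runs through all residues, $mr/b$ runs evenly through the multiples of $\gcd(m,b)/b$, and it is not an integer when $r$ is prime to $b$. Comparison with an integral gives, for sums over $r$ prime to $b$,
\[
\sum_r\|mr/b\|^{-2/3}\le5b,\qquad \sum_r\|mr/b\|^{-1}\le2b\log b .
\]
By subadditivity of $u\mapsto u^{2/3}$ and $\sum m^{-4/3}\le4$, we get $\sum_r\Phi(r)^{2/3}\le20b$. Likewise $\sum_r\Psi(r)\le2b\log^2b$. Markov's inequality shows that at most $b/10+2b^{2/3}\log^2b$ values of $r$ are not good. The number of reduced fractions in $(0,1)$ with odd denominator $b\le B$ is asymptotic to $2B^2/\pi^2$, and $2/\pi^2-1/40>1/6$. Hence for large $B$ at least $B^2/6$ of them are good.

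Now let $r/b$ be good, and write $e(u)=\exp(2\pi\sqrt{-1}\,u)$. For a function $g$ of bounded variation on the circle and a fixed $x$, expand
\[
g(x+l/b)=\sum_{|m|<b/2}g_m\,e(ml/b).
\]
Taking first differences in $l$ and using $|1-e(m/b)|\geq4|m|/b$ gives $|g_m|\le\Var(g)/(4|m|)$ for $m\neq0$. Also $|g_0-\int g|\le\Var(g)/b$. For $g=h$, second differences give the better bound $|h_m|\le1/(4m^2)$. A sum of $e(mi\alpha)$ over consecutive $i$ has modulus at most $1/(2\|m\alpha\|)$. Thus, for $\int g=0$ and any run of at most $2b$ consecutive values of $i$,
\begin{equation}\label{eq:sums}
\sum_ig(x+i\alpha)=O\big(\Var(g)\,b^{1/3}\big),\qquad \sum_ih(x+i\alpha)=O(1),
\end{equation}
by the bounds on $\Psi(r)$ and $\Phi(r)$, respectively. We apply this to the even and odd phases separately. It gives the first bound in (\ref{eq:M}), and also the second, since $D_n$ and $S_n$ are $O(b^{1/3})$. These estimates hold wherever the origin of the index $n$ is placed.

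For the third bound we choose the origin suitably. Sum the Fourier expansion of $Z_{2i+1}+Z_{2i+2}$ over $0\le i<l$. The constant terms cancel because $S_L=0$, and we obtain $S_{2l}=u_l-u_0$ with
\[
u_l=\sum_{0<|m|<b/2}c_m\,e(ml\alpha),\qquad c_m=O\Big(\frac1{|m|\,\|m\alpha\|}\Big).
\]
By (\ref{eq:dual}), the sum of $u_l$ over any run of consecutive $l$ is $O(b)$. The sequence $u_l$ is real and periodic, has mean zero, and has increments at most $\frac12$. So $|u_{l_0}|\le\frac12$ for some $l_0$. After moving the origin to $n=2l_0$, we have $S_n=u_{l_0+\lfloor n/2\rfloor}+O(1)$, and the third bound follows.

For the fourth bound, extend $D_n$ to negative $n$ by $D_n-D_{n-1}=\sigma_n$. Let $\ell=\lceil b^{2/3}\rceil$, and split
\[
D_i=\tilde D_i+\sum_{l=0}^{\ell-2}\Big(1-\frac{l+1}\ell\Big)\sigma_{i-l},\qquad
\tilde D_i=\frac1\ell\sum_{l=0}^{\ell-1}D_{i-l}.
\]
The averaged part is $O(b^{1/3})$ and has increments $O(b^{1/3}/\ell)$. Summation by parts against $S_i=O(b^{1/3})$ gives $\sum_{i\le n}Z_i\tilde D_i=O(b^{2/3}+b^{5/3}/\ell)=O(b)$.

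For the other part, fix $l$ and the parity of $i$. Then $\Delta=x_i-x_{i-l}$ is constant, and $Z_i\sigma_{i-l}=g(x_i)$ with $g(x)=z(x)\sigma(x-\Delta)$. This function has variation at most $3$. It has mean zero because $g(x+\frac12)=-g(x)$. By (\ref{eq:sums}), each $l$ contributes $O(b^{1/3})$, and the total is $O(\ell b^{1/3})=O(b)$.

Hence, for every good fraction, the cycle (\ref{eq:cycle}) with a suitable origin satisfies (\ref{eq:M}) with one absolute constant $M$.

\subsection{\label{sec:4.3}Global behavior}

For a good fraction, the threshold (\ref{eq:threshold}) is now an absolute multiple of $b$. Let $V$ be large and put $U=V/24$. We may fix an absolute constant $0<c_1\le\frac1{10}$ such that Proposition~\ref{prop:2} applies to every good fraction with $b\le B:=c_1U$ and to every lift with $U\le j_0\le2U$. There are at least $B^2/6$ such fractions, and each has at least $kU/2$ such lifts. For each lift consider the $b$ open sets
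\[
F^{2i}\mathcal B,\qquad 0\le i<b .
\]
Each has measure at least $c^2/(64kb^2)$. On each of them $s\le2U+2b+1$, so $v\le V$. All their orbits satisfy $v_n/n\to8/b$.

These sets are pairwise disjoint, because a point in one of them determines all its labels. Along its orbit $t_{n+2}-t_n\to r/b$ modulo one, which determines the fraction. Its phase is within $\delta/2$ of $x_{2i}$, and these $b$ points are spaced $1/b$ apart, which determines $i$. Finally, its value of $ks$ is within less than $\frac12$ of $kj_0+kD_{2i}$, which determines $j_0$.

Their total measure is therefore at least
\[
\frac{B^2}6\cdot\frac{kU}2\cdot\frac{c^2}{64kB}=\frac{c^2c_1}{768}\,U^2 .
\]
On the other hand, $\nu\{v\le V\}=(V^2+16)/2$. We have arrived at our main result.

\begin{theorem}\label{thm:3}
There is an absolute constant $c_0>0$ with the following property. If $32/a$ is a positive integer, there is an open set $\mathcal A$ of initial conditions such that $\lim v_n/n$ exists and is positive for every orbit starting in $\mathcal A$, and
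\[
\liminf_{V\to\infty}\frac{\nu(\mathcal A\cap\{v\le V\})}{\nu\{v\le V\}}\geq c_0 .
\]
Moreover, for every odd $b\geq3$, the rate $\lim v_n/n=8/b$ is attained on an open set of infinite measure.
\end{theorem}

The last assertion is Proposition~\ref{prop:2} applied to any one cycle (\ref{eq:cycle}) with denominator $b$. The count above shows how the theorem is consistent with the behavior of the limit map. Below speed $V$, the sets built from a single cycle have measure of order $V/b$, a vanishing fraction of the whole. The positive fraction comes from cycles whose period is comparable to $V$.

\section{\label{sec:5}Conclusion}

The piecewise linear bouncer has no curvature with which to build an elliptic island of its limit map, and the results known for related models might suggest that its escaping orbits are exceptional. We have shown that they need not be. The dependence of the flight time on the height of the wall, which the limit map discards, turns an accelerating cycle that uses both strokes into a center. An open set of orbits is trapped exactly when this center avoids the corners. The trapped orbits form branches whose phases oscillate periodically in $\log n$, at a frequency fixed by the mean acceleration alone. When $32/a$ is an integer, linearly escaping orbits occupy a positive fraction of phase space.

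Three questions remain. We have not shown that every rational $a$ admits a balanced accelerating cycle. This would strengthen Conjecture~1 of \cite{addw}, and by Theorem~\ref{thm:1} it would make rationality of $a$ equivalent to stable acceleration. For irrational $a$ we have shown that the escaping set has empty interior and that each itinerary carries measure zero, but not that the whole escaping set is null. Finally, we have not determined the actual density of escaping orbits at resonance, or whether it is positive for any other value of $a$.

\end{document}
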